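# A short proof of the functoriality of equivariant eta forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Liu proved a formula for the equivariant Bismut–Cheeger eta form of a composition of two submersions. We give a short proof under the same hypotheses. We deform the superconnection of the first submersion until its kernel bundle splits off. What remains is one heat kernel expansion, whose constants are allowed to grow polynomially. The Chern–Simons term comes from the ordinary local index theorem by polynomial interpolation.

**Keywords:** eta form; adiabatic limit; equivariant local index theory.

**Mathematics Subject Classification:** 58J20, 58J28, 58J35.

## 0. Introduction

The eta invariant is the boundary term in the index theorem of Atiyah–Patodi–Singer [APS]. Bismut and Cheeger [BC] computed its adiabatic limit for a fibration whose fibrewise Dirac operators are invertible. The answer involves a differential form on the base, the eta form. Dai [D] allowed the fibrewise kernels to form a vector bundle.

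The family version of these results describes the eta form of a composition of submersions. Bunke and Ma [BM] proved it in the setting of flat bundles, and Liu [L1] proved it for equivariant Spin$^c$ Dirac operators. It underlies the push-forward in differential K-theory [BS, L2].

Let $\pi_1:W\to V$ and $\pi_2:V\to S$ be fibrations with closed oriented Spin$^c$ fibres $X$ and $Y$. Let $Z$ be the fibre of $\pi_3=\pi_2\circ\pi_1$. A compact Lie group $G$ acts on this tower, trivially on $S$. Each fibration carries invariant geometric data, and $E\to W$ is an equivariant Hermitian bundle with connection. We reprove the following theorem, restated below as Theorem 2.3.

**Theorem 0.1** (Liu [L1, Theorem 0.3]). *Under Assumptions 2.1 and 2.2, for every $g\in G$ and modulo exact forms on $S$,*

$$
\begin{aligned}
\tilde\eta_g(\pi_3,E)={}&\tilde\eta_g(\pi_2,\ker D^X)
+\int_{Y^g}\widehat{\mathrm A}_g(TY,\nabla^{TY})\,\mathrm{ch}_g(L_Y^{1/2},\nabla^{L_Y})\,\tilde\eta_g(\pi_1|_{V^g},E)\\
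&-\int_{Z^g}\widetilde{\widehat{\mathrm A}}_g(TZ,\nabla^{TZ},{}^0\nabla^{TZ})\,\mathrm{ch}_g(L_Z^{1/2},\nabla^{L_Z})\,\mathrm{ch}_g(E,\nabla^E)\\
&-\int_{Z^g}\widehat{\mathrm A}_g(TZ,{}^0\nabla^{TZ})\,\widetilde{\mathrm{ch}}_g(L_Z^{1/2},\nabla^{L_Z},{}^0\nabla^{L_Z})\,\mathrm{ch}_g(E,\nabla^E).
\end{aligned}
$$

The fibres may have any dimension, and $S$ need not be compact. When $\dim X$ is odd, the first term on the right is zero; see Section 2.1 and [L3, §1.5].

The proof in [L1] uses the analytic localization of Bismut–Lebeau [BL], as adapted to submersions in [BB, M]. It treats four asymptotic regimes separately. Two of them need convergence of resolvents in the adiabatic limit, in one case uniformly under Getzler rescaling. The later extensions [L2, L3, LZ] rest on the same analysis.

As in those papers, we integrate a closed form around a contour. Scale the metric of $X$ by $a^{-2}$ and that of $Y$ by $u^{-2}$. Three observations replace the localization.

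1. The superconnection of $\pi_1$ can be deformed until it preserves $\ker D^X$ and its complement. This changes its eta form only by an exact form. The total superconnection is then a direct sum, and one summand gives exactly $\tilde\eta_g(\pi_2,\ker D^X)$.
2. The other summand contributes at most $C(a+u^{-1})^Ce^{-ca^2}$. This tends to zero along $u=e^{-a}$, so the remaining estimates may lose any power of $a$.
3. For small $u\le a$, the heat supertrace is a polynomial in $u$ up to an error $O(u(1+a)^C)$. Its behaviour near $a=u=0$ therefore follows from the local index theorem on finitely many rays.

Several ingredients are borrowed. Coupling a Dirac operator on the base to a superconnection, and applying Getzler's rescaling [G] in the base only, is due to Bismut–Cheeger [BC]; see also [Kah]. The block diagonal connection is Kato's [Kat], and switching on a smoothing perturbation with a cut-off follows Melrose–Piazza [MP]. Expanding a rescaled heat operator in a Volterra series is standard; see [DLM]. To our knowledge, the use of observations 1–3 to avoid the localization is new. We quote standard local index theory, stated in Section 1, and no result on adiabatic limits.

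Section 1 recalls the eta form. Section 2 states the theorem and reduces it to product data. Section 3 deduces it from two intermediate results, which are proved in Sections 4 and 5.

**Notation.** Brackets of operators are supercommutators, and $\equiv$ is equality modulo exact forms. Fibre integration satisfies $\int_Z\pi^*\xi\wedge\xi'=\xi\wedge\int_Z\xi'$. For a form $\omega$ on $\mathcal U\times S$ and a path $\Gamma$ in $\mathcal U$ with parameter $t$, the form $\int_\Gamma\omega$ on $S$ is the integral of the coefficient of $dt$, with $dt$ written on the left.

If $\omega$ is closed, $\mathcal U$ is convex and $\Gamma$ is a loop, then $\int_\Gamma\omega\equiv0$ by Stokes' theorem. A smooth locally uniform limit of exact forms is exact, since it is closed and has zero periods.

## 1. Equivariant eta form

This section fixes conventions and collects the standard facts that we use.

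### 1.1. Clifford algebras

We take $c(e)^2=-|e|^2$. Let $\mathcal S$ be the spinor space of an oriented Euclidean space of dimension $n$. For even $n$ it is graded, and $\operatorname{Str}$ is the usual supertrace.

For odd $n$ we follow [Q] and adjoin an odd variable $\sigma$ with $\sigma^2=1$. We replace $\mathcal S$ by $\mathcal S\otimes\mathbb C[\sigma]$ and $c(e)$ by $c(e)\sigma$. We admit only operators of the form $A+A'\sigma$, and set $\operatorname{Str}[A+A'\sigma]=(1+\sqrt{-1})\operatorname{Tr}A'$.

In both cases the operators on $\mathcal S$ form the Clifford algebra. The functional $\operatorname{Str}$ vanishes on supercommutators and on monomials of length less than $n$, and

$$\operatorname{Str}[c(e_1)\cdots c(e_n)]=(1-\sqrt{-1})^n.\tag{1.1}$$

Thus $\operatorname{Str}$ is multiplicative under direct sums of Euclidean spaces, in all parities. The graded tensor product of two spinor spaces is a multiple of the spinor space of the sum. We use it in place of the latter, since the multiplicity affects neither spectra nor the functional (1.1).

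For a form $\xi$ put $\operatorname{Str}[\xi A]=\xi\operatorname{Str}[A]$. Let $\varphi$ multiply $j$-forms by $\zeta^{-j}$, where $\zeta=(1+\sqrt{-1})\sqrt\pi$. On even elements, $\varphi\operatorname{Str}$ equals the functional $\psi_S\widetilde{\operatorname{Tr}}$ of [L1].

### 1.2. Bismut superconnection and Lichnerowicz formula

Let $\pi:W\to S$ have closed oriented fibres $Z$ of dimension $n$. Let $TZ$ have a Spin$^c$ structure with line bundle $L_Z$ and spinor bundle $\mathcal S_Z$. By *geometric data* we mean $(T^HW,g^{TZ},h^{L_Z},\nabla^{L_Z})$. They determine a Euclidean connection $\nabla^{TZ}$.

Let $(E,\nabla^E)$ be a Hermitian bundle with connection. The fibrewise sections of $\mathcal S_Z\otimes E$ form a bundle $\mathcal E\to S$, with unitary connection $\nabla^{\mathcal E}_U=\nabla_{U^H}+\frac12\operatorname{div}_ZU^H$. The Bismut superconnection for the metric $t^{-2}g^{TZ}$ is

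$$B_t=tD^Z+\nabla^{\mathcal E}+t^{-1}\mathcal C,\qquad \mathcal C(U,U')=\tfrac14c\big(P^{TZ}[U^H,U'^H]\big).$$

We need two descriptions of $B=B_1$. Let $\{v_\lambda\}$ consist of an orthonormal frame $\{e_i\}$ of $TZ$ and the lifts of coordinate fields on $S$. Let $m_\lambda$ be $c(e_i)$ or $dx^\alpha\wedge$, accordingly. Put $\kappa_{\lambda\mu\nu}=\langle[v_\lambda,v_\mu],v_\nu\rangle$ for vertical $v_\nu$, and $\kappa_{\lambda\mu\nu}=0$ otherwise. For vertical $v_\mu,v_\nu$, Koszul's formula reads

$$2\langle\nabla^{TZ}_{v_\lambda}v_\mu,v_\nu\rangle=\kappa_{\lambda\mu\nu}-\kappa_{\mu\nu\lambda}+\kappa_{\nu\lambda\mu}.\tag{1.2}$$

Trivialize the spinors by the frame and let $\nabla^\circ$ be the connection of $L_Z^{1/2}\otimes E$. Substituting (1.2) gives

$$B=\sum_\lambda m_\lambda\big(\nabla^\circ_{v_\lambda}+\tfrac12\operatorname{div}_Zv_\lambda\big)+\frac18\sum_{\lambda,\mu,\nu\text{ distinct}}\kappa_{\lambda\mu\nu}\,m_\lambda m_\mu m_\nu.\tag{1.3}$$

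For the second description, filter $\mathcal A=\pi^*\Lambda T^*S\,\widehat\otimes\,C(TZ)$ by total degree. The associated graded algebra is $\Lambda T^*W$, with symbol maps $\mathrm{gr}_j$. Let $q:\Lambda T^*W\to\mathcal A$ send a product of distinct dual vectors $v^\lambda$ to the product of the $m_\lambda$.

By [B1] and [BGV, §§10.2–10.4], there are a torsion-free connection $\nabla$ on $T^*W$ and a connection $\nabla^\flat$ on $\pi^*\Lambda T^*S\,\widehat\otimes\,\mathcal S_Z\otimes E$ such that

$$B=\sum_\lambda q(v^\lambda)\nabla^\flat_{v_\lambda},\qquad[\nabla^\flat_v,q(\xi)]=q(\nabla_v\xi),\tag{1.4}$$

$$B^2=-\sum_i(\nabla^\flat_{e_i})^2+\tfrac14r^Z+q\big(\tfrac12R^{L_Z}+R^E\big),\tag{1.5}$$

$$(\nabla^\flat)^2(e_i,e_j)=\tfrac12q\big(\langle R^{TZ}e_i,e_j\rangle\big)+\big(\tfrac12R^{L_Z}+R^E\big)(e_i,e_j).\tag{1.6}$$

In (1.5), the first term denotes the fibrewise Bochner Laplacian and $r^Z$ is the scalar curvature. The connection $\nabla^\flat$ is the tensor product of $\nabla^E$ with a connection independent of $E$, and the identities are algebraic in $\nabla^E$. They therefore also hold when the twisting bundle is a bundle of sections such as $\mathcal E$.

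### 1.3. Equivariant family local index theorem

Let $G$ act on $W$, trivially on $S$, preserving all the structures above. Fix $g\in G$. For an invariant superconnection $\mathbb A$, the form

$$\mathrm{ch}_g(\mathbb A)=\varphi\operatorname{Str}[g\exp(-\mathbb A^2)]$$

is closed. Write $\nabla^Z$ for the pair $(\nabla^{TZ},\nabla^{L_Z})$, and put

$$\mathrm{Td}_g(\nabla^Z)=\widehat{\mathrm A}_g(TZ,\nabla^{TZ})\,\mathrm{ch}_g(L_Z^{1/2},\nabla^{L_Z}).$$

The characteristic forms on $W^g$ and the orientation of $Z^g$ are the usual ones [BGV, Ch. 6], [L1, §1.3].

A path of invariant metrics and compatible connections, with parameter $s\in[0,1]$, defines $\mathrm{Td}_g$ on $[0,1]\times W^g$. Integration along $[0,1]$ gives the Chern–Simons form $\widetilde{\mathrm{Td}}_g(\nabla_0^Z,\nabla_1^Z)$. Modulo exact forms it depends only on the endpoints, and its differential is $\mathrm{Td}_g(\nabla_1^Z)-\mathrm{Td}_g(\nabla_0^Z)$.

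**Theorem 1.1** ([B1, BF, LM]). *As $t\to0$, locally uniformly on $S$ with all derivatives,*

$$\mathrm{ch}_g(B_t)=\int_{Z^g}\mathrm{Td}_g(\nabla^Z)\,\mathrm{ch}_g(E,\nabla^E)+O(t).$$

We also use the Gaussian integral that ends its proof. Let $N$ be the normal space of $Z^g$ at a point, and let $e_1,\dots,e_{n'}$ be an oriented orthonormal basis of $TZ^g$ there. On the vertical tangent space put

$$\mathcal H=-\sum_i\big(\partial_{U_i}+\tfrac14\langle R^{TZ}U,e_i\rangle\big)^2+\tfrac12R^{L_Z}.\tag{1.7}$$

With forms restricted to $W^g$, Mehler's formula gives [LM, (1.33)–(1.38)]

$$\operatorname{Str}[g\,c(e_1)\cdots c(e_{n'})]\int_Ne^{-\mathcal H}(g^{-1}U,U)\,dU=\zeta^{-n'}\varphi^{-1}\mathrm{Td}_g(\nabla^Z).\tag{1.8}$$

### 1.4. Eta form and anomaly formula

Suppose that $\ker D^Z$ is a vector bundle. The orthogonal projection $P$ onto it is then a smooth family of smoothing operators. We need the large time limit of [BGV, Theorem 9.19] with smoothing perturbations, so we include a proof. It uses a spectral projection, as in [B2, §9].

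**Lemma 1.2.** *Let $\mathbb A_t=tD^Z+\nabla+t^{-1}\mathcal C'$ be $g$-invariant, where $\nabla-\nabla^{\mathcal E}$ and $\mathcal C'-\mathcal C$ are a 1-form and a 2-form with values in smoothing operators. As $t\to\infty$, locally uniformly with all derivatives,*

$$\mathrm{ch}_g(\mathbb A_t)=\varphi\operatorname{Str}\big[gP\exp(-(P\nabla P)^2)\big]+O(t^{-1}).$$

*Proof.* Put $\mathbb A=\mathbb A_1$. The operator $\mathbb A^2-(D^Z)^2$ has order one and raises the form degree. Hence the resolvent of $\mathbb A^2$ is a finite Neumann series in that of $(D^Z)^2$.

Let $\Pi$ be the Riesz projection of $\mathbb A^2$ at $0$. It is smoothing, it commutes with $\mathbb A$, and $\Pi-P$ raises the degree. Since $\Pi D^Z\Pi=(\Pi-P)D^Z(\Pi-P)$, the operator $\Pi\mathbb A\Pi-P\nabla P$ raises the degree by at least two. Therefore

$$\mathbb A^2\Pi=(P\nabla P)^2+(\text{terms of degree}\ge3).$$

The operator $(1-\Pi)e^{-t^2\mathbb A^2}$ is a Cauchy integral over a contour in $\operatorname{Re}z\ge c>0$. It is exponentially small in operator norm, and also in trace norm after splitting off a factor $e^{-\mathbb A^2}$. The same applies to its derivatives.

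Finally, $e^{-\mathbb A_t^2}$ is obtained from $e^{-t^2\mathbb A^2}$ by multiplying $j$-forms by $t^{-j}$. This turns the finite sum $\Pi e^{-t^2\mathbb A^2\Pi}$ into $Pe^{-(P\nabla P)^2}+O(t^{-1})$. ∎

When the data depend on parameters, we add the parameters to the base. If they only rescale the vectors of an orthonormal frame, (1.3) shows that this adds to $B$ the exterior derivative in the parameters and a closed scalar 1-form. The latter does not affect $B^2$, and we omit it.

Apply Theorem 1.1 and Lemma 1.2 to the metrics $r^{-2}g^{TZ}$ over $\mathbb R_+\times S$, at $r=1$. Neither limit contains $dr$. Hence

$$\text{the coefficient of }dt/t\text{ in }\mathrm{ch}_g(dt\,\partial_t+B_t)\text{ is }O(\min(t,t^{-1})).\tag{1.9}$$

**Definition 1.3** ([BC, L1]). The equivariant eta form is

$$\tilde\eta_g(\pi,E)=-\int_{(0,\infty)}\mathrm{ch}_g(dt\,\partial_t+B_t).$$

**Proposition 1.4.** *Along a path of invariant geometric data with invertible Dirac operators,*

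$$\tilde\eta_g(\pi,E)_1-\tilde\eta_g(\pi,E)_0\equiv\int_{Z^g}\widetilde{\mathrm{Td}}_g(\nabla_0^Z,\nabla_1^Z)\,\mathrm{ch}_g(E,\nabla^E).$$

*Proof.* Add the path parameter to the base and integrate $\mathrm{ch}_g(dt\,\partial_t+B_t)$ around $[0,1]\times[\varepsilon,R]$. As $\varepsilon\to0$ and $R\to\infty$, two sides give the eta forms. The side $t=\varepsilon$ gives the Chern–Simons term by Theorem 1.1. The side $t=R$ tends to zero by Lemma 1.2. ∎

## 2. Functoriality of equivariant eta forms

We now state the theorem precisely and reduce it to product data.

### 2.1. Statement of the theorem

Return to the tower of the introduction, with $m=\dim Y$ and $n=\dim Z$. The horizontal bundle of $\pi_1$ identifies $TZ$ with $\pi_1^*TY\oplus TX$. This defines the orientation and Spin$^c$ structure of $TZ$, with $L_Z=\pi_1^*L_Y\otimes L_X$. Let ${}^0\nabla^Z$ be the pair

$${}^0\nabla^{TZ}=\pi_1^*\nabla^{TY}\oplus\nabla^{TX},\qquad{}^0\nabla^{L_Z}=\pi_1^*\nabla^{L_Y}\otimes1+1\otimes\nabla^{L_X}.$$

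From now on $\mathcal E$, $\nabla=\nabla^{\mathcal E}$, $\mathcal C$ and $P$ refer to $\pi_1$. Put $P^\perp=1-P$, $K=\ker D^X$ and $\nabla^K=P\nabla P$. Let $D^Y$ be the Dirac operator of $\pi_2$ twisted by $(K,\nabla^K)$.

**Assumption 2.1.** $K$ is a vector bundle over $V$, and $\ker D^Y=0$.

The form $\tilde\eta_g(\pi_2,K)$ is computed with the supertrace of $Z$. For even $\dim X$, it is the difference of the eta forms of $K_+$ and $K_-$. For odd $\dim X$ it vanishes, because its superconnection does not contain the variable $\sigma$ of $X$.

For $T>0$, the *product data* on $\pi_3$ consist of the $\pi_1$-horizontal lift of $T^HV$, the metric $\pi_1^*g^{TY}\oplus T^{-2}g^{TX}$, and the product metric and connection on $L_Z$. Let $D_T^Z$ be their Dirac operator.

**Assumption 2.2.** There is $T_0$ such that $D_T^Z$ is invertible for all $T\ge T_0$. The given data on $\pi_3$ are joined to the product data at $T_0$ by a smooth path of invariant data with invertible Dirac operators.

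For compact $S$, the first sentence follows from Assumption 2.1 by Lemma 4.1. In [L1] the path may end at another horizontal bundle. This makes no difference, since the Dirac operator does not depend on that bundle.

**Theorem 2.3.** *Under Assumptions 2.1 and 2.2,*

$$
\begin{aligned}
\tilde\eta_g(\pi_3,E)&+\int_{Z^g}\widetilde{\mathrm{Td}}_g(\nabla^Z,{}^0\nabla^Z)\,\mathrm{ch}_g(E,\nabla^E)\\
&\equiv\tilde\eta_g(\pi_2,K)+\int_{Y^g}\mathrm{Td}_g(\nabla^Y)\,\tilde\eta_g(\pi_1|_{V^g},E).
\end{aligned}\tag{2.1}
$$

Changing first $\nabla^{TZ}$ and then $\nabla^{L_Z}$ in $\widetilde{\mathrm{Td}}_g$ gives Theorem 0.1.

### 2.2. Simplifying assumptions

A form that is exact on every relatively compact open set is closed and has zero periods. So we may work over one such subset of $S$, and all constants below are uniform there.

By Proposition 1.4, the class of the left side of (2.1) is constant along paths with invertible Dirac operators. We may therefore use the product data at any $T\ge T_0$. Replacing $g^{TX}$ by $T^{-2}g^{TX}$ changes neither ${}^0\nabla^Z$ nor the right side. Thus **we use the product data at $T=1$, and remain free to shrink $g^{TX}$ by a constant factor.**

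Let $\{e_i\}$ and $\{f_p\}$ be orthonormal frames of $TX$ and $TY$. From now on $\mathcal A$, $q$, $\nabla^\flat$ and $\mathcal H$ refer to $\pi_2$. Let $q_u$ be the map $q$ for the metric $u^{-2}g^{TY}$, so that $q_u(f^p)=u\,c(f_p)$. Let $B_u^Y(\nabla)$ be the Bismut superconnection for that metric, twisted by $(\mathcal E,\nabla)$.

The next lemma is the family version of [BGV, Theorem 10.19].

**Lemma 2.4.** *The Bismut superconnection of $\pi_3$ for the metric $u^{-2}g^{TY}\oplus a^{-2}g^{TX}$ is*

$$B_u^Y(\nabla)+aD^X+a^{-1}q_u(\mathcal C).$$

*Proof.* By rescaling the metrics we may take $a=u=1$. Use (1.3) with the frame $\{f_p^H,e_i\}$. The bracket of $e_i$ with any frame field is tangent to $X$, because all these fields are $\pi_1$-projectable.

It follows that the cubic terms with $v_\nu=f_p^H$ are exactly those of $\pi_2$. Among the cubic terms with $v_\nu=e_i$, either two, one or none of $v_\lambda,v_\mu$ is tangent to $X$. These three cases give the cubic term of $D^X$, the spin connection term of $\nabla$, and $q(\mathcal C)$.

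Finally, $\operatorname{div}_Ze_i=\operatorname{div}_Xe_i$, and $\operatorname{div}_Zv^H=\operatorname{div}_Yv+\operatorname{div}_Xv^H$ for a frame field $v$ on $V$. ∎

## 3. Proof of Theorem 2.3

Section 3.1 defines a closed form depending on three parameters. Section 3.2 states two estimates for it, and Section 3.3 integrates it around a loop.

### 3.1. A fundamental closed form

The 1-form $\Theta=P\nabla P^\perp+P^\perp\nabla P$ on $V$ takes values in skew-adjoint smoothing operators along $X$. For $0<u\le a$ and $0\le s\le1$, put

$$
\begin{aligned}
\mathcal C_s&=(1-s)\mathcal C+sP^\perp\mathcal CP^\perp,\\
\mathbb A_{a,s}&=aD^X+\nabla-s\Theta+a^{-1}\mathcal C_s,\\
\mathbb B_{a,u,s}&=B_u^Y(\nabla-s\Theta)+aD^X+a^{-1}q_u(\mathcal C_s).
\end{aligned}
$$

At $s=0$, the last two are the Bismut superconnections of $\pi_1$ and $\pi_3$. At $s=1$ they commute with $P$, and $\mathbb B_{a,u,1}$ restricts to $B_u^Y(\nabla^K)$ on the image of $P$.

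Let $d'$ be the exterior derivative in the parameters, and set

$$\omega=\mathrm{ch}_g(d'+\mathbb B_{a,u,s}),\qquad
\omega^X=\mathrm{ch}_g(d'+\mathbb A_{a,s}|_{V^g}),\qquad
\omega^Y=\mathrm{ch}_g(d'+B_u^Y(\nabla^K)).$$

The heat operator defining $\omega$ is smoothing by Lemma 4.2, and is smooth in the parameters by Duhamel's formula. All three forms are closed, since $\operatorname{Str}$ vanishes on supercommutators. We measure forms by their coefficients with respect to $da/a$, $du/u$, $ds$ and a fixed metric on $S$.

### 3.2. Intermediate results

**Theorem 3.1.** *After shrinking $g^{TX}$, there are $c,C>0$ such that, for $0<u\le a$,*

$$|\omega|\le C(a+u^{-1})^Ce^{-cu^2},\qquad
\big|\omega|_{s=1}-\omega^Y\big|\le C(a+u^{-1})^Ce^{-ca^2}.$$

Fix such a metric. Choose a smooth function $\chi:\mathbb R_+\to[0,1]$ equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Let $\omega(u)$ be the pull-back of $\omega$ by $a\mapsto(a,u,\chi(a))$.

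**Theorem 3.2.** *There are $u_0\in(0,1]$, $C>0$ and forms $\omega_0,\dots,\omega_d$ on $\mathbb R_+\times S$ such that*

$$\Big|\omega(u)-\sum_{j=0}^du^j\omega_j\Big|\le Cu(1+a)^C\qquad\text{for }0<u\le\min(a,u_0).$$

*Moreover, $|\omega_j|\le Ca^C$ for $a\ge1$, and*

$$\omega_0=\int_{Y^g}\mathrm{Td}_g(\nabla^Y)\,\omega^X|_{s=\chi(a)}.\tag{3.1}$$

The forms $\omega_j$ with $j\ge1$ may blow up as $a\to0$. We will not need to compute them.

### 3.3. Proof of Theorem 2.3

Let $\beta(a,u)$ and $b_j(a)$ be the coefficients of $da/a$ in $\omega(u)$ and $\omega_j$.

*Step 1: interpolation.* Consider the fibration over $\mathbb R_{+,\tau}\times S$ with vertical metric $\tau^{-2}g^{TY}\oplus g^{TX}$. In the orthonormal frame $\{\tau f_p^H,e_i\}$, formula (1.2) shows that its connection on $TZ$ is

$$d\tau\,\partial_\tau+{}^0\nabla^{TZ}+\tau S'+\tau^2S'',$$

with $S'$ and $S''$ independent of $\tau$. Let $\gamma(\tau)$ be the coefficient of $d\tau$ in its index form $\int_{Z^g}\mathrm{Td}_g\,\mathrm{ch}_g(E,\nabla^E)$. Then $\gamma$ is a polynomial, and

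$$\int_0^1\gamma(\tau)\,d\tau\equiv-\int_{Z^g}\widetilde{\mathrm{Td}}_g(\nabla^Z,{}^0\nabla^Z)\,\mathrm{ch}_g(E,\nabla^E).\tag{3.2}$$

In the coordinates $a$ and $\tau=u/a$, Lemma 2.4 identifies $\omega|_{s=0}$ with the form $\mathrm{ch}_g(da\,\partial_a+B_a)$ of this fibration. Fix $\tau$ and let $a\le1$. The coefficient of $d\tau$ is $\gamma(\tau)+O(a)$ by Theorem 1.1, and that of $da/a$ is $O(a)$ by (1.9). At constant $u$ we have $d\tau=-\tau\,da/a$. Hence

$$\beta(a,\tau a)=-\tau\gamma(\tau)+O(a)\qquad\text{for each fixed }\tau\in(0,1].$$

By Theorem 3.2, the polynomial

$$p_a(\tau)=\tau\gamma(\tau)+\sum_{j=0}^d\tau^ja^jb_j(a)$$

is therefore $O(a)$ at each fixed $\tau\in(0,u_0]$. Its degree is bounded independently of $a$. Lagrange interpolation at finitely many such points shows that all its coefficients are $O(a)$. In particular,

$$p_a(\tau)-b_0(a)=p_a(\tau)-p_a(0)=O(a\tau)$$

uniformly for $\tau\in[0,1]$. Applying Theorem 3.2 again gives

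$$\Big|\beta(a,u)-b_0(a)+\frac ua\,\gamma\Big(\frac ua\Big)\Big|\le Cu(1+a)^C,\qquad0<u\le\min(a,u_0).\tag{3.3}$$

We have proved this for $a\le1$. For $a\ge1$ it follows directly from the bounds on the $\omega_j$.

*Step 2: the integral of $b_0$.* Let $R>2$ and $\varepsilon=e^{-R}$. The graph of $\chi$ joins $(a,s)=(\varepsilon,0)$ to $(R,1)$. Modulo exact forms on $V^g$, we may instead integrate $\omega^X$ along the broken line through $(R,0)$.

As $R\to\infty$, the first segment gives $-\tilde\eta_g(\pi_1|_{V^g},E)$. The second gives zero by Lemma 1.2 over $[0,1]\times V^g$, because $P(\nabla-s\Theta)P=\nabla^K$ is independent of $s$.

Now integrate (3.3) at $u=\varepsilon$. The error is $O(e^{-R}R^{C+1})$. By (3.1), after adding exact forms,

$$\int_\varepsilon^R\beta(a,\varepsilon)\frac{da}a\longrightarrow-\int_{Y^g}\mathrm{Td}_g(\nabla^Y)\,\tilde\eta_g(\pi_1|_{V^g},E)-\int_0^1\gamma(\tau)\,d\tau.\tag{3.4}$$

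*Step 3: the contour.* Consider the following loop in the variables $(a,u,s)$:

$$(\varepsilon,\varepsilon,0)\xrightarrow{\ \Gamma_1\ }(R,R,0)\xrightarrow{\ \Gamma_2\ }(R,R,1)\xrightarrow{\ \Gamma_3\ }(R,\varepsilon,1)\xrightarrow{\ \Gamma_4\ }(\varepsilon,\varepsilon,0).$$

The first three pieces are straight, and $\Gamma_4$ follows $s=\chi(a)$. The four integrals of $\omega$ add up to an exact form. Let $R\to\infty$, with $\varepsilon=e^{-R}$.

- $\int_{\Gamma_1}\omega\to-\tilde\eta_g(\pi_3,E)$ by Lemma 2.4.
- $\int_{\Gamma_2}\omega\to0$ by the first estimate of Theorem 3.1.
- $\int_{\Gamma_3}\omega\to\tilde\eta_g(\pi_2,K)$, since $\int_{\Gamma_3}(\omega-\omega^Y)=O(e^{CR-cR^2})$ by the second estimate.
- $\int_{\Gamma_4}\omega$ is minus the integral in (3.4).

Thus the smooth form

$$-\tilde\eta_g(\pi_3,E)+\tilde\eta_g(\pi_2,K)+\int_{Y^g}\mathrm{Td}_g(\nabla^Y)\,\tilde\eta_g(\pi_1|_{V^g},E)+\int_0^1\gamma(\tau)\,d\tau$$

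is a uniform limit of exact forms, and so is exact. With (3.2), this is (2.1). ∎

## 4. Proof of Theorem 3.1

Let $D$ be the component of $\mathbb B_{a,u,s}$ of form degree zero. It is a Dirac operator on $Z$ plus a bounded self-adjoint operator. We bound $D^2$ from below and then estimate the heat operator.

### 4.1. The spectral gap

**Lemma 4.1.** *There are $T_1,c>0$ such that $D^2\ge cu^2$ whenever $a\ge T_1u$. If also $s=1$, then $D^2\ge ca^2$ on $\ker P$.*

*Proof.* Put $T=a/u$. Let $D^H$ be the Dirac operator along $Y$ twisted by $(\mathcal E,\nabla-\Theta)$, and let $D_\oplus=TD^X+D^H$. Then

$$u^{-1}D=D_\oplus+F,\qquad F=(1-s)\sum_pc(f_p)\Theta(f_p)+O(T^{-1}),$$

with the error measured in operator norm. Thus $F$ is uniformly bounded and $PFP=O(T^{-1})$.

The operator $D_\oplus$ commutes with $P$ and equals $D^Y$ on its image. Since $D^X$ anticommutes with $c(f_p)$, the supercommutator $[D^X,D^H]$ is an operator of order one along $X$. The elliptic estimate on $X$ gives

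$$|\langle[D^X,D^H]h,h\rangle|\le C\|D^Xh\|^2\qquad\text{for }h\in\ker P.$$

For such $h$ and large $T$,

$$\|D_\oplus h\|^2\ge(T^2-CT)\|D^Xh\|^2\ge cT^2\|h\|^2.$$

This proves the second assertion, since $F=O(T^{-1})$ at $s=1$.

It also gives $D_\oplus^{-1}=P(D^Y)^{-1}P+O(T^{-1})$. Hence $F'=D_\oplus^{-1}F$ is uniformly bounded and $F'^2=O(T^{-1})$. For large $T$, the inverse

$$(u^{-1}D)^{-1}=(1-F')(1-F'^2)^{-1}D_\oplus^{-1}$$

is therefore uniformly bounded. ∎

Replacing $g^{TX}$ by $T_1^{-2}g^{TX}$ replaces $a$ by $T_1a$. We may thus take $T_1=1$.

### 4.2. Estimates of the heat operator

We write $\lesssim$ for an inequality up to a factor $C(1+a)^C$. The constant $C$ may depend on Sobolev indices and orders of expansion. It does not depend on the parameters or on the points considered.

Fix finite spanning sets of sections $e$ of $TX$ and $f$ of $TY$. We use the following terms.

- A *derivative* is one of the operators $a\nabla_e$ or $u\nabla_{f^H}$.
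- A *coefficient* is the sum of a bundle endomorphism and a smoothing operator along $X$, where the endomorphism and the kernel have all $C^k$ norms $\lesssim1$.
- An operator has *order $r$* if it is a finite sum of products of coefficients and at most $r$ derivatives.

The field $[f^H,e]$ is tangent to $X$, and $u^2/a\le u\le a$. Hence the commutator of a derivative with an operator of order $r$ again has order $r$.

Let $\|h\|_k$ be the Sobolev norm defined by at most $k$ derivatives and the fixed $L^2$ norm. Let $\|\cdot\|_{-k}$ be its dual. An operator of order $r$ has norm $\lesssim1$ from $H^k$ to $H^{k-r}$ for every $k\in\mathbb Z$. With $k_0=n+1$, the ordinary Sobolev inequality gives

$$\sup|h|\le C(1+u^{-1})^{k_0}\|h\|_{k_0}.\tag{4.1}$$

Let $\mathcal L$ be obtained from $(d'+\mathbb B_{a,u,s})^2$ by multiplying $j$-forms by $u^j$. Then $\mathcal L=D^2+\mathcal N$, where $\mathcal N$ raises the form degree.

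The operator $\mathcal N$ has order one. Indeed, after the rescaling the terms coming from $\mathcal C_s$ carry the factor $u^2/a$, and no negative power of $u$ remains. Differentiation along $S$ preserves orders because the horizontal lifts are $\pi_1$-projectable. The operators $a\partial_a$, $u\partial_u$ and $\partial_s$ produce terms of the same kind.

**Lemma 4.2.** *Suppose $D^2\ge\theta\ge0$. For $k\in\mathbb Z$, $j\in\mathbb N$ and $0<t\le1$,*

$$\|e^{-t\mathcal L}h\|_{k+j}\lesssim t^{-j/2}e^{-t\theta/2}\|h\|_k.$$

*After restriction to $s=1$, the same holds on $\ker P$, with $\theta$ a lower bound for $D^2$ there.*

*Proof.* By the Clifford relations, $D^2$ differs by an operator of order one from

$$\sum_i(a\nabla_{e_i})^*(a\nabla_{e_i})+\sum_p(u\nabla_{f_p^H})^*(u\nabla_{f_p^H}).$$

So $\|h\|_1\lesssim\|Dh\|_0+\|h\|_0$. Commuting derivatives through $D$ gives $\|h\|_{k+1}\lesssim\|Dh\|_k+\|h\|_k$ for $k\ge0$. By induction and duality, $\|h\|_k$ and $\|(1+D^2)^{k/2}h\|_0$ are equivalent in the sense of $\lesssim$, for all $k\in\mathbb Z$.

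The spectral theorem now proves the estimate with $D^2$ in place of $\mathcal L$. The Duhamel series

$$e^{-t\mathcal L}=\sum_r(-1)^r\int_{t_0+\dots+t_r=t}e^{-t_0D^2}\mathcal Ne^{-t_1D^2}\cdots\mathcal Ne^{-t_rD^2}$$

is finite. Each factor $\mathcal Ne^{-t_iD^2}$ has norm $\lesssim t_i^{-1/2}e^{-t_i\theta/2}$ on $H^k$. This proves the cases $j=0,1$, and the semigroup property gives the others. On $s=1$, all these operators commute with $P$. ∎

By (4.1), its dual and Lemma 4.2, the kernel of $e^{-\mathcal L}$ is $\lesssim(1+u^{-1})^{2k_0}e^{-\theta/2}$. Undoing the rescaling of forms costs a fixed power of $1+u^{-1}$. On $s=1$, the difference $\omega-\omega^Y$ is the contribution of $\ker P$. The two bounds of Lemma 4.1 now give Theorem 3.1. ∎

## 5. Proof of Theorem 3.2

We expand $\mathcal L$ in powers of $u$, build an approximate heat kernel, and take its supertrace.

Throughout, $u\le\min(a,u_0)$ is held constant, with $u_0$ small, and $s=\chi(a)$. We regard $\log a$ as one more coordinate on $S$ and $V$, and include $da\,\partial_a$ in $\nabla$. The superconnection along $X$ is then $\mathbb A=\nabla+\Phi$, where

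$$\Phi=\Phi_0+\Phi_1+\Phi_2,\qquad\Phi_0=aD^X,\quad\Phi_1=-\chi(a)\Theta,\quad\Phi_2=a^{-1}\mathcal C_{\chi(a)}.$$

### 5.1. Rescaling of the variable on $Y$

We have $\mathcal L=\big(uB_1^Y(\nabla)+\sum_ku^kq(\Phi_k)\big)^2$. By (1.4) and (1.5),

$$
\begin{aligned}
\mathcal L={}&-\sum_p(u\nabla^\flat_{f_p})^2+\tfrac14u^2r^Y+u^2q\big(\tfrac12R^{L_Y}+\nabla^2\big)+\Big(\sum_ku^kq(\Phi_k)\Big)^2\\
&+\sum_{k,\lambda}u^{k+1}q(v^\lambda)\,q(\nabla_{v_\lambda}\Phi_k)+\sum_{k,p}u^k[c(f_p),q(\Phi_k)]\,u\nabla^\flat_{f_p}.
\end{aligned}\tag{5.1}
$$

Fix $y_0\in Y$ and use normal coordinates $y\in T_{y_0}Y=\mathbb R^m$ on a ball of fixed radius. Trivialize $\Lambda T^*S\,\widehat\otimes\,\mathcal S_Y\widehat\otimes\,\mathcal E$ by $\nabla^\flat$-parallel transport along rays. On $\mathcal E$ this uses the diffeomorphisms $X_y\cong X_{y_0}$ obtained by lifting the rays. By (1.4), the trivialization preserves the filtration of $\mathcal A$.

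In this gauge the connection form at $y$ is $\int_0^1t\,(\nabla^\flat)^2_{ty}(y,\cdot)\,dt$. Substituting $y=uU$ gives

$$u\nabla^\flat_{\partial/\partial y_p}=\partial_{U_p}+u^2\sum_{p'}U_{p'}\Gamma_{p'p}(uU)+\frac{u^2}a\sum_{p'}U_{p'}\,a\Gamma^X_{p'p}(uU).\tag{5.2}$$

Here $\Gamma^X_{p'p}(y)$ is a first order differential operator on $X_{y_0}$. By (1.6), $\Gamma_{p'p}(y)\in\mathcal A$ has degree at most two, and $\mathrm{gr}_2\Gamma_{p'p}(0)=\frac14\langle R^{TY}f_{p'},f_p\rangle$.

By a *term of weight $j$* we mean an operator

$$u^ja^{-r}U^\alpha F(uU)\,\partial_U^{\alpha'},\qquad0\le2r\le j,\quad|\alpha|\le j,\quad|\alpha'|\le2.\tag{5.3}$$

Here $F(y)$ is an $\mathcal A$-valued operator on $X_{y_0}$, independent of $u$. We require $F$ and all its $y$-derivatives to have order $2-|\alpha'|$ in the sense of Section 4.2.

**Lemma 5.1.** *There are operators $\mathcal L_j$, independent of $u$, with the following properties.*

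*(i) The operator $u^j\mathcal L_j$ is a finite sum of terms of weight $j$ with $F$ constant. For each $M\ge0$, the remainder $\mathcal L-\sum_{j<M}u^j\mathcal L_j$ is a finite sum of terms of weight at least $M$.*

*(ii) $\mathcal L_0=-\sum_p\partial_{U_p}^2+a^2(D^X_{y_0})^2$.*

*(iii) $\mathcal L_j$ has degree at most $j$ in $\mathcal A$, and $\sum_j\mathrm{gr}_j\mathcal L_j=\mathcal H+\mathbb A^2_{y_0}$.*

*Proof.* The operators $\Phi_0$, $a\Gamma^X$ and $a\nabla^2$ have order one, while $\Phi_1$ and $a\Phi_2$ have order zero. Covariant differentiation, including by $a\partial_a$, preserves these orders. In (5.1) and (5.2), every resulting factor $a^{-1}$ comes with a factor $u^2$. So $\mathcal L$ is a finite sum of terms (5.3).

Taylor's formula for $F$ gives (i). Since $[c(f_p),\Phi_0]=0$, we also get (ii).

In each term of (5.1) and (5.2), the degree in $\mathcal A$ is at most the power of $u$. Taylor expansion raises only the latter. The last sum of (5.1) does not contribute to the symbols, because $[c(f_p),\cdot\,]$ lowers the degree. Neither do $r^Y$ and $\Gamma^X$. The remaining terms give

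$$\mathcal H+\Big(\nabla^2+\Phi^2+\sum_\lambda v^\lambda\wedge\nabla_{v_\lambda}\Phi\Big)_{y_0}.$$

The expression in parentheses is $\mathbb A^2$, since the connection on $T^*V$ is torsion-free. ∎

### 5.2. An approximate heat kernel

On $\mathbb R^m\times X_{y_0}$ define

$$Q_0(t)=e^{-t\mathcal L_0},\qquad Q_j(t)=-\sum_{i=1}^j\int_0^te^{-(t-t')\mathcal L_0}\mathcal L_iQ_{j-i}(t')\,dt'.\tag{5.4}$$

Let $Q_j(U,U')$ be the kernel of $Q_j(1)$ with respect to $dU'$. Let $e^{-\mathcal L}(y,y')$ be the kernel of $e^{-\mathcal L}$ with respect to $dv_Y=J(y')\,dy'$. Their values are operators along $X$, and $|\cdot|$ denotes the supremum of the kernel of such an operator.

Choose a cut-off $\rho$ supported in the coordinate ball and equal to $1$ near $0$. Put $\langle U\rangle=(1+|U|^2)^{1/2}$.

**Lemma 5.2.** *For all $j,l\in\mathbb N$,*

$$|Q_j(U,U')|\lesssim a^{-2k_0-j/2}\langle U'\rangle^j\langle U-U'\rangle^{-l}.\tag{5.5}$$

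*For all $M\ge1$, $y\in Y$ and $|U'|\le u^{-1/4}$,*

$$\Big|u^mJ(uU')\,e^{-\mathcal L}(y,uU')-\rho(y)\sum_{j<M}u^jQ_j(y/u,U')\Big|\lesssim u^{M/4-2k_0}.\tag{5.6}$$

*Proof.* Fix $U'$ and put $w=a^{-1/2}\langle U'\rangle$. On $\mathbb R^m\times X_{y_0}$, let $\|h\|_{k,l}$ be the $H^k$ norm of $\langle U-U'\rangle^lh$, formed with $\partial_U$ and $a\nabla_e$. We use two facts.

(A) A term of weight $j$, cut off to the coordinate ball if $F$ is not constant, has norm $\lesssim(uw)^j$ from $\|\cdot\|_{k,l+j}$ to $\|\cdot\|_{k-2,l}$. This follows from (5.3) and $\langle U\rangle\le2\langle U'\rangle\langle U-U'\rangle$.

(B) For $0\le t\le1$, the operator $e^{-t\mathcal L_0}$ has norm $\lesssim1$ for each $\|\cdot\|_{k,l}$. If $t$ is bounded below, it has norm $\lesssim1$ from $\|\cdot\|_{k,l}$ to any $\|\cdot\|_{k',l}$.

To see (B), write $e^{-t\mathcal L_0}$ as a Gaussian convolution in $U$ times $e^{-ta^2(D^X)^2}$. Translation by $U_0$ has norm $O(\langle U_0\rangle^l)$, which controls the convolution. As in Lemma 4.2, the norms may be formed with $aD^X$ instead of $a\nabla_e$, so the spectral theorem controls the second factor. For $t$ bounded below, the two factors absorb any number of the operators $\partial_U$ and $aD^X$.

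Let $\delta$ be a Dirac mass at $(U',x')$ times a unit vector. Then $\|\delta\|_{-k_0,l}\lesssim a^{-k_0}$ for every $l$. By (5.4), $Q_j(t)$ is a finite sum of integrals of products

$$e^{-t_0\mathcal L_0}\mathcal L_{i_1}e^{-t_1\mathcal L_0}\cdots\mathcal L_{i_r}e^{-t_r\mathcal L_0},\qquad\sum t_\nu=t,\quad\sum i_\nu=j.$$

At least one $t_\nu$ is $\ge t/(j+1)$. So (A) and (B) give

$$\|Q_j(t)\delta\|_{k,l}\lesssim a^{-k_0}w^j\tag{5.7}$$

for $k\le-k_0-2j$ when $0\le t\le1$, and for every $k$ when $\frac12\le t\le1$. The Sobolev inequality now gives (5.5).

Next let $|U'|\le u^{-1/4}$. Since $a\ge u$, we have $uw\le2u^{1/4}$. Regard

$$h(t)=\rho(uU)\sum_{j<M}u^jQ_j(t)\delta$$

as a distributional section on $Z$. Then $h(0)=\delta$, and (5.4) gives

$$(\partial_t+\mathcal L)h=\rho\sum_{j<M}u^j\Big(\mathcal L-\sum_{i<M-j}u^i\mathcal L_i\Big)Q_j\delta+[\mathcal L,\rho]\sum_{j<M}u^jQ_j\delta.$$

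By Lemma 5.1(i), (A) and (5.7), the first sum is $\lesssim a^{-k_0}(uw)^M$. The second is supported where $|U-U'|\ge c/u$. Taking $l$ large makes it smaller than any power of $u$.

For sections supported in the ball, the norm $\|\cdot\|_k$ on $Z$ is equivalent to $u^{m/2}\|\cdot\|_{k,0}$, because $u\le a$. Therefore

$$\|(\partial_t+\mathcal L)h(t)\|_k\lesssim u^{M/4-k_0},$$

with $k=-k_0-2M$ for $t\le\frac12$, and with $k=k_0$ for $t\ge\frac12$. Finally,

$$h(1)-e^{-\mathcal L}\delta=\int_0^1e^{-(1-t)\mathcal L}(\partial_t+\mathcal L)h(t)\,dt.$$

Apply Lemma 4.2 with $\theta=0$, using smoothing for $t\le\frac12$ and boundedness for $t\ge\frac12$. The right side is $\lesssim u^{M/4-k_0}$ in $H^{k_0}$, and (4.1) gives (5.6). ∎

### 5.3. The supertrace

We have

$$\operatorname{Str}[ge^{-\mathcal L}]=\int_Y\operatorname{Str}\big[g\,e^{-\mathcal L}(g^{-1}y,y)\big]\,dv_Y(y).$$

If $y$ is at distance at least $u^{3/4}$ from $Y^g$, then $d(g^{-1}y,y)\ge cu^{3/4}$. Lemma 5.2, with $y_0=y$ and $U'=0$, shows that these points contribute $\lesssim u^{M/4-2k_0-m}$.

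Write the other points as $y=\exp_{y_0}(uU)$, where $y_0\in Y^g$, $U$ lies in the normal space $N$, and $|U|\le u^{-1/4}$. In the trivialization centred at $y_0$, the element $g$ acts as it does at $y_0$. Let $m'$ be the dimension of the component of $Y^g$ through $y_0$.

Apply (5.6) and undo the rescaling of forms. The component of $\varphi^{-1}\omega(u)$ of form degree $i$ is

$$\int_{Y^g}\int_{|U|\le u^{-1/4}}\sum_{j<M}u^{j-i-m'}\operatorname{Str}\big[g\,Q_j(g^{-1}U,U)\big]_{[i]}\,J_1(y_0,uU)\,dU\,dv_{Y^g},\tag{5.8}$$

up to an error $\lesssim u^{M/4-C_0}$. Here $J_1$ is a smooth ratio of Jacobians with $J_1(y_0,0)=1$, and $C_0$ depends only on the dimensions.

On $N$ we have $|g^{-1}U-U|\ge c|U|$. By (5.5) and $ua^{-1/2}\le1$, we may replace $J_1$ by its Taylor polynomial of degree $M$ and integrate over all of $N$, with an error of the same form.

Fix $M$ with $M/4-C_0\ge1$. We obtain a Laurent polynomial in $u$ that differs from $\omega(u)$ by $\lesssim u$. By (5.5), its coefficients are $\lesssim1$ for $a\ge1$.

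It remains to exclude negative powers and find the constant term. By Lemma 5.1(iii) and (5.4), $Q_j$ has degree at most $j$ in $\mathcal A$. The sum $\sum_j\mathrm{gr}_jQ_j$ is the finite Duhamel series of $\mathcal H+\mathbb A_{y_0}^2$. These two operators commute, so

$$\sum_j\mathrm{gr}_jQ_j(U,U')=e^{-\mathcal H}(U,U')\,e^{-\mathbb A_{y_0}^2}.\tag{5.9}$$

The action of $g$ on $\mathcal S_Y$ involves only normal Clifford variables. A monomial of $Q_j$ therefore contributes to (5.8) only if it contains all $m'$ tangential Clifford variables, in addition to a form of degree $i$. This forces $j\ge i+m'$, so no negative power of $u$ occurs.

When $j=i+m'$, the monomial has degree exactly $j$ and contains no normal variable. It is read off from the restriction of (5.9) to $V^g$. By the multiplicativity of $\operatorname{Str}$ and by (1.8), the constant term of $\omega(u)$ is

$$\varphi\int_{Y^g}\zeta^{-m'}\big(\varphi^{-1}\mathrm{Td}_g(\nabla^Y)\big)\operatorname{Str}\big[ge^{-\mathbb A^2}\big]=\int_{Y^g}\mathrm{Td}_g(\nabla^Y)\,\mathrm{ch}_g(\mathbb A|_{V^g}).$$

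This is (3.1), and Theorem 3.2 follows. ∎
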